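\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\cc{{\mathfrak c}}
\def\pol{{\textup{pol}}}
\def\cone{{\textup{cone}}}
\def\UC{\operatorname{UC}}
\def\conv{\operatorname{conv}}
\def\vol{\operatorname{vol}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\one{{\mathbf 1}}
\let\phi=\varphi
\let\theta=\vartheta

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A dimension-free bound for unimodular covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a lattice polytope of degree $s$ that has a triangulation into
lattice simplices of multiplicity at most $\mu$. The multiples $cP$ are
known to be normal for $c\ge s$. We prove that they have unimodular covers
for $c\ge s+32\min(\log_2\mu,s)+1$, whatever the dimension of $P$. This is
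derived from a theorem on simplicial cones that answers Seb\H{o}'s
parallelotope question up to a logarithmic error. On the other hand, for
every $c$ we construct a normal polytope of the form $cP$ that has no
unimodular cover.
\end{abstract}

\maketitle

\section{Statement of results}\label{main}

A \emph{lattice $d$-polytope} is a $d$-dimensional convex polytope in
$\RR^d$ with vertices in $\ZZ^d$. The \emph{multiplicity} of a lattice
$d$-simplex $\Delta$ is $\mu(\Delta)=d!\vol(\Delta)$, and $\Delta$ is
\emph{unimodular} if $\mu(\Delta)=1$. We write $\UC(P)$ for the union of
the unimodular $d$-simplices contained in $P$, and say that $P$ has a
\emph{unimodular cover} if $P=\UC(P)$. Such a polytope is \emph{normal}:
for all $k\ge1$, every lattice point of $kP$ is a sum of $k$ lattice points
of $P$.

Let $C\subset\RR^n$ be a simplicial rational $n$-cone with primitive
extreme generators $v_1,\dots,v_n$. The \emph{height} of
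$\xi_1v_1+\dots+\xi_nv_n$ is $\xi_1+\dots+\xi_n$. The lattice points with
$0\le\xi_i<1$ for all $i$ are the \emph{box points} of $C$. Their number is
the \emph{multiplicity} $\mu(C)$, and their maximal height will be denoted
by $s(C)$. The cone is \emph{unimodular} if $\mu(C)=1$. A \emph{unimodular
cover} of $C$ is a finite system of unimodular $n$-cones with union $C$.

The \emph{degree} $\deg P$ of a lattice polytope is the degree of its
$h^*$-polynomial. If $\Delta$ is a simplex and $C$ is the cone over
$\Delta\times\{1\}$, then $\deg\Delta=s(C)$ and $\mu(\Delta)=\mu(C)$. By
Stanley's monotonicity theorem \cite{St} one has $\deg\Delta\le\deg P$ for
every lattice simplex $\Delta\subset P$.

Bruns and Gubeladze \cite{BG2} proved that there is a smallest natural
number $\cc_d^\pol$ such that $cP=\UC(cP)$ for all lattice $d$-polytopes
$P$ and all $c\ge\cc_d^\pol$. Their bound was made polynomial by von Thaden
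\cite{vT}, and Oertel and Wengiel \cite{OW} have recently shown that
$\cc_d^\pol\le 2d$. Since $cP$ is normal for $c\ge d-1$, it is asked in
\cite[Remark 1.4(e)]{BG2} whether $\cc_d^\pol=d-1$. Behind this question
lies the problem of how far unimodular covers lag behind normality when a
polytope is dilated.

For an individual polytope there is a bound for normality in which the
dimension does not occur: $cP$ is normal for $c\ge\deg P$ (see Hering,
Schenck and Smith \cite{HSS}). Our main result is that unimodular covers
obey the same bound, up to a term that is logarithmic in the multiplicity.

\begin{theorem}\label{tmain}
Let the lattice $d$-polytope $P$ be a union of lattice $d$-simplices of
degree at most $s$ and multiplicity at most $\mu$. Then $cP=\UC(cP)$ for
all natural numbers
$$
c\ge s+32\min(\log_2\mu,\,s)+1.
$$
In particular, this holds for every $P$ with $s=\deg P$ and
$\mu=d!\vol(P)$.
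\end{theorem}

The coefficient $1$ of the first term cannot be lowered, and for random
simplices of subexponential multiplicity the bound is asymptotically exact
(Remark \ref{sharp}).

Theorem \ref{tmain} is derived from a statement on cones. A question going
back to Seb\H{o} \cite{Se} asks whether every simplicial cone has a
unimodular cover all of whose generators lie in the parallelotope
$\sum_i[0,1]v_i$. It is recorded as open in \cite{OW}; see also Codenotti
and Santos \cite{CS}. We show that logarithmically many steps out of the
parallelotope are enough.

\begin{theorem}\label{tcone}
Let $C$ be a simplicial rational $n$-cone with extreme generators
$v_1,\dots,v_n$, and set $\ell=\min(\log_2\mu(C),s(C))$. Then $C$ has a
unimodular cover by cones $D$ with the following properties:
\begin{itemize}
\item[(a)] all but at most $4\ell$ of the generators of $D$ are among
$v_1,\dots,v_n$;
\item[(b)] each of the other generators is the sum of a box point of $C$
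and at most $32\ell+1$ of the vectors $v_i$, counted with repetitions.
\end{itemize}
In particular, all generators have height at most $s(C)+32\ell+1$.
\end{theorem}

One might hope that a proper multiple has a unimodular cover as soon as it
is normal. In fact, the question in \cite{BG2} is motivated by the
observation that the normal polytope without a unimodular cover found in
\cite{BG1} is not a multiple. However, no dilatation factor is large enough
for such an implication.

\begin{theorem}\label{tnormal}
There is a constant $N$ such that for every natural number $c$ there exists
a lattice polytope $P$ of dimension $cN+4$ for which $cP$ is normal and
$cP\ne\UC(cP)$.
\end{theorem}

\begin{remark}\label{remark}
(a) We do not decide whether $\cc_d^\pol=d-1$, and we do not improve the
upper bound for $\cc_d^\pol$. If $s$ is close to $d$ and $\mu$ is large,
then Theorem \ref{tmain} is weaker than the bound $2d$. Seb\H{o}'s question
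also remains open.

(b) Theorem \ref{tmain} does give $cP=\UC(cP)$ for all $c\ge d-1$ whenever
$d-s\ge32\log_2\mu+2$. The coordinates $\xi_i$ of a box point are at most
$1-1/\mu$, so one can always take $s\le(d+1)(1-1/\mu)$. Hence the factor
$d-1$ proposed in \cite{BG2} suffices for every $d$-polytope that can be
triangulated into simplices of multiplicity at most $\mu$, provided
$d+1\ge\mu(32\log_2\mu+3)$.

(c) The logarithm in Theorem \ref{tcone}(a) is needed. The generators of
$D$ that are different from the $v_i$ must generate $\ZZ^n/\sum_i\ZZ v_i$,
and this group may be $(\ZZ/2\ZZ)^r$.

(d) Several ingredients of the proofs are not new. Lifting bases along an
extreme ray is the method of \cite[Lemma 5.1]{BG2}. In \cite{OW} the
coordinates of the point to be covered are treated in increasing order,
negative coordinates are repaired by stellar subdivisions, and the vertices
of a simplex are raised until the gap below the point is minimal. We use
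the last argument in Claim B of Section \ref{pass}. What we add is a way to
keep all but $O(\log\mu)$ coordinates out of the subdivisions. It rests on
the dichotomy in Lemma \ref{plane}(b).
\end{remark}

\section{Subdivisions in a plane}

We choose coordinates in which the simplicial cone is $\RR_+^n$ and its
extreme generators are the unit vectors $e_i$. The lattice of reference
then becomes a lattice $\Lambda\supset\ZZ^n$. For $S\subset[1,n]$ we let
$v_S$ denote the projection of a vector $v$ to $\RR^S$, and
$\Lambda_S\supset\ZZ^S$ that of $\Lambda$. We put
$$
|v|_S=\sum_{i\in S}v_i,
$$
and $|v|$ is the sum of all coordinates of $v$. The vector
$\lfloor v\rfloor$ is formed componentwise. For an arbitrary lattice
$\Lambda\supset\ZZ^n$ set
$$
\mu(\Lambda)=[\Lambda:\ZZ^n],\qquad
s(\Lambda)=\max\bigl\{|b|:b\in\Lambda\cap[0,1)^n\bigr\}.
$$
Neither number increases if $\Lambda$ is replaced by $\Lambda_S$, and
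\begin{equation}\label{height}
|v|\le s(\Lambda)+\bigl|\lfloor v\rfloor\bigr|,\qquad v\in\Lambda.
\end{equation}

Call an index $i$ \emph{fractional} if $v_i\notin\ZZ$ for some
$v\in\Lambda$. The following is a weak form of a result of Nill \cite{N}.

\begin{lemma}\label{frac}
There are at most $4s(\Lambda)$ fractional indices.
\end{lemma}

\begin{proof}
If $i$ is fractional, then the $i$th coordinate maps $\Lambda/\ZZ^n$ onto a
subgroup of $\RR/\ZZ$ of some order $m\ge2$. So its mean value on
$\Lambda\cap[0,1)^n$ is $(m-1)/2m\ge1/4$. The sum of these mean values is
at most $s(\Lambda)$.
\end{proof}

All our subdivisions take place in planes spanned by a vector $u$ and a
coordinate axis. They are provided by the next lemma.

\begin{lemma}\label{plane}
Let $J\subset S$, $k\in S\setminus J$ and $K=J\cup\{k\}$. Let $L>0$,
$0<\delta\le1$ and $f=\delta e_k$. Suppose that $u\in\RR_+^S$ and
$z=\rho u+\nu f$, with $\rho\ge0$ and $\nu\in\RR$, satisfy
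$$
u_k<\delta,\qquad 0<|u|_J<L,\qquad z_k\ge\rho|u|_J/L.
$$
Then $\ZZ u+\ZZ f$ has a basis $a,b\in\RR_+^S$ such that
$z=\alpha a+\beta b$ with $\alpha,\beta\ge0$ and
\begin{equation}\label{ab}
|a|_K,\ |b|_K\le 2L+1<|a|_K+|b|_K.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $\alpha,\beta\le\max(\rho,z_k/\delta)$.
\item[(b)] If $\nu<0$, then either $\alpha,\beta\le\rho/2$, or, up to the
order of $a$ and $b$,
$$
a=u,\quad b=qu-f,\quad \alpha\le\rho,\quad\beta=-\nu\le\rho/q,\quad |b|_K>L
$$
for an integer $q\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p=\lceil L/|u|_J\rceil$, and let $g$ be the vector in $pu+\ZZ f$ with
$0\le g_k<\delta$. Then $g\in\RR_+^S$ and $|g|_K<L+|u|_J+1<2L+1$. Since
$$
\frac\rho p\,g_k\le\frac{\rho|u|_J}L\le z_k,
$$
the vector $z-(\rho/p)g$ is a non-negative multiple of $f$. Thus
$z\in\RR_+f+\RR_+g$.

The triangle $\conv(O,f,g)$ has a unimodular triangulation with respect to
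$\ZZ u+\ZZ f$. One of the triangles at $O$ yields a basis
$a,b\in\conv(O,f,g)$ with $z\in\RR_+a+\RR_+b$. It satisfies the left
inequality in \eqref{ab}. As long as $|a+b|_K\le2L+1$, we replace one of
$a,b$ by $a+b$ in such a way that $z$ stays in the cone. Only finitely many
lattice points $v$ of $\RR_+f+\RR_+g$ have $|v|_K\le 2L+1$. So the process
stops, and then \eqref{ab} holds.

Write $a=j'u+l'f$ and $b=ju+lf$. Since $a,b\in\RR_+^S$ and $|u|_J>0$, we
have $j,j'\ge0$. Furthermore
$$
\rho=\alpha j'+\beta j,\qquad \nu=\alpha l'+\beta l.
$$

(a) If $j\ge1$, then $\beta\le\rho$. If $j=0$, then $b=f$ and
$\beta\delta\le z_k$. The same argument applies to $\alpha$.

(b) We can assume $l<0$. Since $b_k\ge0$ and $u_k<\delta$, this forces
$j\ge2$. If $l'<0$ as well, then $j'\ge2$, and $\alpha,\beta\le\rho/2$.
Otherwise $1=|jl'-j'l|=jl'+j'|l|$, whence $l'=0$, $j'=1$ and $l=-1$. With
$q=j$ we obtain $a=u$, $b=qu-f$, $\beta=-\nu$ and $\rho=\alpha+q\beta$.
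Finally, \eqref{ab} gives $(q+1)|u|_K>2L+1+\delta$, and therefore
\begin{equation*}
|b|_K=q|u|_K-\delta>\frac23(2L+1+\delta)-\delta>L.\qedhere
\end{equation*}
\end{proof}

\section{The bound for cones}\label{cones}

Throughout this section we fix a lattice $\Lambda\supset\ZZ^n$, a point
$y\in\RR^n$ with positive coordinates, and real numbers $A>0$ and $L$ such
that
$$
A\ge4\min\bigl(\log_2\mu(\Lambda),s(\Lambda)\bigr),\qquad L=4A.
$$
A \emph{frame} on $S\subset[1,n]$ consists of a subset $J\subset S$ and a
set $W\subset\Lambda_S\cap\RR_+^S$ of $\#J$ vectors with the following
properties:
\begin{itemize}
\item[(i)] $W$ and the $e_i$, $i\in S\setminus J$, form a basis of
$\Lambda_S$;
\item[(ii)] in the representation
$$
y_S=\sum_{w\in W}\lambda_ww+\sum_{i\in S\setminus J}\nu_ie_i
$$
all $\lambda_w$ are non-negative;
\item[(iii)] every $w\in W$ satisfies $w_i<1$ for $i\in S\setminus J$, and
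$\bigl|\lfloor w\rfloor\bigr|\le2L+1$;
\item[(iv)] at most one $w\in W$ has $|w|_J<L$.
\end{itemize}
The exceptional vector in (iv) is called \emph{short}, and the other
elements of $W$ are \emph{long}. We always denote the short vector by $u$
and its coefficient $\lambda_u$ by $\rho$. If there is no short vector,
then $\rho=0$ and terms involving $u$ are to be omitted. By (i) the
projections $w_J$, $w\in W$, form a basis of $\Lambda_J$. In particular,
$|u|_J>0$.

The frame \emph{covers} $y_S$ if all $\nu_i$ are non-negative.

\begin{proposition}\label{frame}
There exists a frame on $[1,n]$ that covers $y$ and has $\#J\le A$.
\end{proposition}

\begin{proof}
\emph{Outline.} We divide the indices into the classes
$$
I_\theta=\{i:\theta\le y_i<2\theta\},\qquad\theta\in\{2^j:j\in\ZZ\},
$$
and adjoin the non-empty classes in the order of increasing $\theta$,
starting from the empty frame. In Step 1 we adjoin those indices of a class
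that make the index $[\Lambda_S:\ZZ^S]$ grow, and in Step 2 the remaining
ones. After Step 2 some of the $\nu_i$ may be negative. They are repaired
in Step 3.

Steps 1 and 3 consist of \emph{moves}, each of which replaces $J$ by a set
$K=J\cup\{k\}$. In describing a move we use that $\#K\le A$. This
inequality is proved in Step 4, by induction on the number of moves.
\medskip

Suppose that $S$ is the union of the classes preceding $I_\theta$, and that
we have a frame covering $y_S$. At all stages of the treatment of
$I_\theta$ one has
$$
\sum_{w\in W}\lambda_w|w|_J=|y|_J<2\theta A=\frac{\theta L}2.
$$
Consequently
\begin{equation}\label{light}
\sum_{w\text{ long}}\lambda_w<\frac\theta2\qquad\text{and}\qquad
\frac{\rho|u|_J}L<\frac\theta2.
\end{equation}

The vectors $a,b$ produced by Lemma \ref{plane} will be \emph{reduced}
before they enter $W$. This means that we subtract non-negative integral
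multiples of the $e_i$, $i\notin K$, so that the coordinates outside $K$
come to lie in $[0,1)$. Since these $e_i$ belong to the basis, we again
obtain a basis. The coefficients of $a$ and $b$ do not change, and none of
the $\nu_i$ decreases. By \eqref{ab} the reduced vectors satisfy (iii), and
at most one of them is short. Note also that a long vector stays long when
$J$ grows.
\medskip

\noindent\textbf{Step 1.} For $k\in I_\theta\setminus S$ the kernel of the
projection $\Lambda_{S\cup\{k\}}\to\Lambda_S$ is generated by a vector
$f=e_k/m$, where $m$ is a natural number. As long as there is such an index
$k$ with $m\ge2$, we make the following move.

Replace $S$ by $S\cup\{k\}$, and lift each $w\in W$ to the new lattice in
such a way that $0\le w_k<1/m$. The lifted vectors, $f$, and the $e_i$,
$i\in S\setminus K$, form a basis. In the representation of $y_S$ the old
coefficients are unchanged, and $f$ has some coefficient $\nu$. Set
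$z=\rho u+\nu f$. By \eqref{light} we have
\begin{equation}\label{zk}
\frac\theta2<z_k=y_k-\sum_{w\text{ long}}\lambda_ww_k<2\theta.
\end{equation}
If there is no short vector, then $\nu=mz_k>0$, and we simply add $f$ to
$W$. Otherwise \eqref{light} and \eqref{zk} show that Lemma \ref{plane}
applies with $\delta=1/m$, and we replace $u$ and $f$ by the reductions of
$a$ and $b$. In both cases we obtain a frame, with $K$ in place of $J$,
that covers $y_S$. By Lemma \ref{plane}(a) the new value $\rho'$ of $\rho$
satisfies
\begin{equation}\label{grow}
\rho'\le\max(\rho,2m\theta).
\end{equation}

\noindent\textbf{Step 2.} Now $m=1$ for all $k\in I_\theta\setminus S$. In
other words, a vector of $\Lambda$ that vanishes on $S$ has integral
coordinates on $I_\theta$. So the kernel of
$\Lambda_{S\cup I_\theta}\to\Lambda_S$ has the basis $e_k$,
$k\in I_\theta\setminus S$. We replace $S$ by $S\cup I_\theta$, keep $J$,
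and lift the vectors of $W$ with their new coordinates in $[0,1)$. The
result is a frame with the same $\rho$, in which $\nu_i<0$ is possible only
for $i\in I_\theta$.
\medskip

\noindent\textbf{Step 3.} Call $i\in S\setminus J$ \emph{bad} if $\nu_i<0$.
For a bad index $i$ it follows from (iii) and \eqref{light} that
\begin{equation}\label{bad}
\rho u_i=y_i-\sum_{w\text{ long}}\lambda_ww_i-\nu_i>\frac\theta2.
\end{equation}
In particular, the short vector exists, $0<u_i<1$, and $\rho>\theta/2$.

As long as there are bad indices, we make the following move. Choose a bad
index $k$ for which $\nu_k$ is \emph{minimal}. Set $f=e_k$, $\nu=\nu_k$ and
$z=\rho u+\nu f$. Then \eqref{zk} holds again, and Lemma \ref{plane}
applies with $\delta=1$. We replace $u$ and $e_k$ by the reductions of $a$
and $b$, and $J$ by $K$. This gives a frame, and no new bad indices arise.
We claim:
\begin{equation}\label{dich}
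\text{either $\rho'\le\rho/2$, or $\rho'\le\rho$ and no bad index is left.}
\end{equation}

In the first case of Lemma \ref{plane}(b) we have $\rho'\le\rho/2$. In the
second case $\rho'\le\rho$, and, before reduction, $b=qu-e_k$. Then
$$
z=\frac\rho q\,b+\Bigl(\frac\rho q+\nu_k\Bigr)e_k,\qquad
\frac\rho q+\nu_k\ge0.
$$
Since $|b|_K>L$ and $\#K\le A$, we conclude that
$$
\frac\rho q\,L<|z|_K\le|y|_K<\frac{\theta L}2.
$$
Thus $q>2\rho/\theta$. In view of \eqref{bad}, this implies $b_i=qu_i>1$
for \emph{every} bad index $i\ne k$. So the reduction subtracts $e_i$ from
$b$ at least once, and thereby raises $\nu_i$ by at least
$\beta=-\nu_k\ge-\nu_i$. This proves \eqref{dich}.

Every move decreases the number of bad indices. Hence Step 3 ends with a
frame covering $y_S$, and we can pass to the next class.
\medskip

\noindent\textbf{Step 4.} It remains to show that $\#K\le A$ whenever a
move is about to be made. We may assume this inequality for all previous
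moves, so that \eqref{grow} and \eqref{dich} hold for them, and
\eqref{light} and \eqref{bad} hold for the present frame.

Each index in $K$ is fractional. In Step 1 this follows from $m\ge2$, and
in Step 3 from $0<u_k<1$. So $\#K\le4s(\Lambda)$ by Lemma \ref{frac}.

For the other estimate let $\phi$ be the smallest non-negative integer with
$\rho\le2^{\phi-1}\theta$. At the outset $\phi=0$. Neither Step 2 nor the
passage to the next class increases $\phi$. By \eqref{grow} a move in Step
1 increases $\phi$ by at most $\lceil\log_2m\rceil+2$. A move in Step 3 can
only be made if $\rho>\theta/2$, that is, if $\phi\ge1$. By \eqref{dich} it
either halves $\rho$, or it does not increase $\rho$ and $\theta$ is at
least doubled before any further move. In both cases $\phi$ drops by at
least $1$ before the next move.

Let $m_1,\dots,m_r$ be the numbers $m$ that have occurred in Step 1, up to
and including the present move. We have just seen that the number of moves
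in Step 3, again up to and including the present move, is at most
$\sum_j(\lceil\log_2m_j\rceil+2)$. Each move in Step 1 multiplies
$[\Lambda_S:\ZZ^S]$ by $m$, so that $m_1\cdots m_r\le\mu(\Lambda)$. Since
$\lceil\log_2m\rceil+3\le4\log_2m$ for all integers $m\ge2$, we obtain
\begin{equation*}
\#K\le\sum_{j=1}^r\bigl(\lceil\log_2m_j\rceil+3\bigr)
\le4\log_2\mu(\Lambda).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcone}]
We can assume $\mu(C)>1$, so that $\ell>0$. Apply Proposition \ref{frame}
with $A=4\ell$, and note that $2L+1=32\ell+1$. It shows that every interior
point of $C$ lies in a unimodular cone $D\subset C$ satisfying (a) and (b).
By \eqref{height} the generators of $D$ have height at most
$s(C)+32\ell+1$. So there are only finitely many such cones. Their union is
closed, and therefore equal to $C$.
\end{proof}

\section{Passage to polytopes}\label{pass}

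The passage from cones to polytopes in \cite[Proposition 3.1]{BG2} costs a
factor $\sqrt d(d+1)$. Property (iv) of a frame allows us to make it
without any loss.

\begin{proof}[Proof of Theorem \ref{tmain}]
It is enough to treat a lattice $d$-simplex $\Delta$ of degree $s$ and
multiplicity $\mu$. The multiples of a unimodular simplex have unimodular
triangulations (see \cite[Section 2]{BG2}), so let $\mu>1$. We put
$$
n=d+1,\qquad A=4\min(\log_2\mu,s),\qquad L=4A.
$$
The hypothesis reads $c\ge s+2L+1$.

We identify the cone over $\Delta\times\{1\}$ with $\RR_+^n$, as above.
Then $\mu(\Lambda)=\mu$ and $s(\Lambda)=s$, the number $|v|$ is an integer
for all $v\in\Lambda$, and
$$
c\Delta=\{x\in\RR_+^n:|x|=c\}.
$$
Since $\UC(c\Delta)$ is closed, it suffices to cover a dense set of points
$x\in c\Delta$. So we can assume that all $x_i$ are positive and that, for
every proper subset $T\subset[1,n]$, the point $x_T$ lies in no rational
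affine hyperplane of $\RR^T$.

Let $T$ be a proper subset of $[1,n]$ and $t=\#T$. By a \emph{$T$-simplex}
we mean a family of points $p_0,\dots,p_t\in\Lambda\cap\RR_+^n$ such that
\begin{itemize}
\item[(1)] the projections $(p_j)_T$ are the vertices of a
$\Lambda_T$-unimodular simplex containing $x_T$, say with barycentric
coordinates $\alpha_0,\dots,\alpha_t$;
\item[(2)] $\sum_j\alpha_jp_j\le x$ componentwise;
\item[(3)] $|p_j|\le c$ for all $j$.
\end{itemize}
By the choice of $x$ all $\alpha_j$ are positive.

It is enough to find a $T$-simplex with $t=n-1$. Indeed, let $k$ be the
index outside $T$. The projection to $\RR^T$ maps the hyperplane $|v|=c$
isomorphically onto $\RR^T$, and its lattice points onto $\Lambda_T$.
Therefore the points $p_j+(c-|p_j|)e_k$ span a unimodular simplex in
$c\Delta$ that contains $x$.

Set $S=\{i:x_i<1\}$. Proposition \ref{frame}, applied to $\Lambda_S$ and
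$x_S$, yields a frame $(J,W)$ on $S$ that covers $x_S$ and has $\#J\le A$.
(For $S=\emptyset$ it is the empty frame.) Note that $J\ne[1,n]$: if
$S=[1,n]$, then $n>|x|=c>A$.
\medskip

\noindent\emph{Claim A.}\enspace There exists a $J$-simplex.
\medskip

We have $\sum_w\lambda_w|w|_J=|x|_J\le A$. Hence
$$
\sigma=1-\sum_{w\text{ long}}\lambda_w\ge\frac34\qquad\text{and}\qquad
\rho|u|_J\le A.
$$
Consider the long vectors $w$ with the weights $\lambda_w$. If there is no
short vector, we add the point $O$ with weight $\sigma$. Otherwise we set
$q=\lfloor\rho/\sigma\rfloor$ and add the points $qu$ and $(q+1)u$, with
the weights $(q+1)\sigma-\rho$ and $\rho-q\sigma$. Observe that
$$
|(q+1)u|_J\le\frac\rho\sigma|u|_J+|u|_J<\frac43A+L<2L.
$$
In both cases the weights are non-negative and add up to $1$, and the
weighted sum of the points is $\sum_{w\in W}\lambda_ww$. This sum agrees
with $x$ on $J$ and is $\le x$ on $S$. Since $W$ projects to a basis of
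$\Lambda_J$, the points project to the vertices of a
$\Lambda_J$-unimodular simplex.

Now replace the coordinates in $S\setminus J$ by their fractional parts,
and lift the points to $\Lambda$ with the coordinates outside $S$ in
$[0,1)$. The resulting points $p_j$ satisfy (1). They satisfy (2) because
$x_i\ge1$ for $i\notin S$. Finally,
$\bigl|\lfloor p_j\rfloor\bigr|\le2L+1$, and so (3) follows from
\eqref{height}.
\medskip

\noindent\emph{Claim B.}\enspace Suppose that there exists a $T$-simplex,
where $J\subset T$ and $t\le n-2$. Choose $k\notin T$, and choose it in $S$
if $S\not\subset T$. Then there exists a $T'$-simplex for $T'=T\cup\{k\}$.
\medskip

Among the finitely many $T$-simplices we take one for which
$$
\gamma=x_k-\sum_j\alpha_j(p_j)_k
$$
is minimal. We can assume that the coordinates of the $p_j$ outside
$S\cup T'$ lie in $[0,1)$. By the choice of $x$ the point $x_{T'}$ is not
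in the affine hull of the $(p_j)_{T'}$, and so $\gamma>0$. Let
$\delta e_k$, $0<\delta\le1$, generate the kernel of
$\Lambda_{T'}\to\Lambda_T$. We select an index $j$ and a point
$p\in\Lambda\cap\RR_+^n$ with
$$
p_{T'}=(p_j)_{T'}+\delta e_k\qquad\text{and}\qquad|p|\le c
$$
as follows.

Suppose first that $k\in S$. A vector of $\Lambda$ that vanishes on $J$ is
integral on $S$, by property (i) of the frame. Hence $\delta=1$. Since
$\sum_j\alpha_j|p_j|\le c-\gamma$, some $p_j$ has $|p_j|\le c-1$, and we
set $p=p_j+e_k$.

Suppose now that $k\notin S$. Then $S\subset T$, and $x_i\ge1$ for all
$i\notin T$. By (2) some $p_j$ has $|p_j|_{T'}\le|x|_{T'}$. Let $p$ be a
lift of $(p_j)_{T'}+\delta e_k$ whose remaining $n-t-1\ge1$ coordinates lie
in $[0,1)$. Then
$$
|p|<|x|_{T'}+1+(n-t-1)\le c+1,
$$
and $|p|\le c$ because $|p|$ is an integer.

In both cases the inequalities (2) outside $T'$ remain valid if any part of
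the weight $\alpha_j$ is transferred from $p_j$ to $p$. If we had
$\gamma\ge\alpha_j\delta$, then the substitution of $p$ for $p_j$ would
give a $T$-simplex with a smaller $\gamma$. So $\gamma<\alpha_j\delta$. We
transfer the weight $\gamma/\delta$, and see that $p_0,\dots,p_t,p$ is a
$T'$-simplex. Its projection to $\RR^{T'}$ is unimodular since
$(p-p_j)_{T'}$ generates the kernel of $\Lambda_{T'}\to\Lambda_T$.
\medskip

Starting from Claim A and applying Claim B repeatedly, we reach $t=n-1$.
\end{proof}

\begin{remark}\label{sharp}
(a) Suppose that $\mu(\Delta)>1$ and that $c$ is smaller than the height of
every non-zero box point. Then all lattice points of $c\Delta$ lie in
$\ZZ^n\ne\Lambda$. So $c\Delta$ is not normal, and has no unimodular cover.
For $\Lambda=\ZZ^{2s}+\ZZ(1/2,\dots,1/2)$ we get a simplex of degree $s$
and multiplicity $2$ for which $c\ge s$ is necessary.

(b) This example is typical. Let $p=p(d)$ be a prime with $\log p=o(d)$.
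Choose $a_1,\dots,a_d\in[0,p-1]$ independently and uniformly, set
$a_{d+1}=-(a_1+\dots+a_d)$, and let $\Delta$ be the simplex with
$\Lambda=\ZZ^{d+1}+\ZZ\,a/p$. For fixed $j\in[1,p-1]$ the fractional parts
of $ja_1/p,\dots,ja_d/p$ are independent and have mean $(p-1)/2p$. By
Hoeffding's inequality their sum differs from $h=d(p-1)/2p$ by more than
$\sqrt{d\log(dp)}$ with probability at most $2/(dp)^2$. So, with
probability tending to $1$ as $d\to\infty$, all non-zero box points have
height $h+o(d)$. By (a) and Theorem \ref{tmain}, normality and unimodular
covers of $c\Delta$ both set in at $c=h+o(d)$.
\end{remark}

\section{Normal multiples}

Bruns and Gubeladze \cite{BG1} have found a normal lattice $5$-polytope
$P_0$ with $P_0\ne\UC(P_0)$. We place a copy of it inside a multiple $cP$,
and use additional coordinates to prevent the other lattice points of $cP$
from helping to cover it.

\begin{proof}[Proof of Theorem \ref{tnormal}]
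We embed $P_0$ in the hyperplane $\tau=1$ of $\RR^6$, where $\tau$ is the
last coordinate, and let $C_0=\RR_+P_0$. The set $P_0\setminus\UC(P_0)$ is
non-empty and open in $P_0$. So there exists $g\in C_0\cap\ZZ^6$ such that
$g/\tau(g)\notin\UC(P_0)$ and $g$ lies in no proper linear subspace spanned
by lattice points of $P_0$. Fix an integer $N>\tau(g)$.

For given $c$ we set $D=cN-1$ and $\one=(1,\dots,1)\in\RR^D$. Consider the
lattices
$$
M=\Bigl\{\Bigl(v,\frac{\tau(v)}N\,\one\Bigr):v\in\ZZ^6\Bigr\},\qquad
\Lambda=M\oplus(0\times\ZZ^D)\subset\RR^6\times\RR^D,
$$
and the linear form $h(v,x)=\tau(v)/N+|x|$. On $M$ we have
$h(v,x)=c\,\tau(v)$, and therefore $h(\Lambda)=\ZZ$. Let $P$ be the
cross-section $h=1$ of the cone $C=C_0\times\RR_+^D$. Then
$$
P=\conv\bigl(NP_0\times\{0\},\ (0,e_1),\dots,(0,e_D)\bigr)
$$
is a lattice polytope with respect to $\Lambda$, of dimension $D+5=cN+4$.

We first show that $cP$ is normal. Let $(v,x)\in C\cap\Lambda$, and write
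$\tau(v)=qN+r$ with $0\le r<N$. Since $P_0$ is normal, $v$ is a sum of $q$
lattice points of $NP_0$ and $r$ lattice points of $P_0$. Moreover,
$x-(r/N)\one\in\ZZ_+^D$. So $(v,x)$ is a sum of lattice points of $P$ and
of $r$ points $(p,\one/N)$ with $p\in P_0\cap\ZZ^6$. The latter lie in
$cP$. If $h(v,x)$ is divisible by $c$, then so is the number of summands
from $P$, and we can collect them in groups of $c$.

Now let $z=(g,(\tau(g)/N)\one)\in M$. Assume that the point $z/\tau(g)$ of
$cP$ lies in a unimodular simplex in $cP$. The vertices of this simplex
form a basis of the lattice $\Lambda'=\{w\in\Lambda:h(w)\in c\ZZ\}$, which
contains $M$. Hence $z$ is a linear combination of the vertices with
non-negative integral coefficients.

Let $(v,x)$ be a vertex with a positive coefficient. Then
$0\le\tau(v)\le\tau(g)<N$, and $0\le x_i\le\tau(g)/N<1$ for all $i$. Since
$x_i\equiv\tau(v)/N$ modulo $\ZZ$, it follows that $(v,x)\in M$. Now
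$h(v,x)=c$ gives $\tau(v)=1$, so that $v$ is a lattice point of $P_0$.

By the choice of $g$ there are exactly six such vertices. They are part of
a basis of $\Lambda'$ and lie in the rank $6$ sublattice $M$. Thus they
form a basis of $M$. Their projections to $\ZZ^6$ span a unimodular simplex
in $P_0$ that contains $g/\tau(g)$, a contradiction.
\end{proof}

\begin{thebibliography}{BG2}

\bibitem[BG1]{BG1} W. Bruns and J. Gubeladze, \emph{Normality and covering
properties of affine semigroups}, J. Reine Angew. Math. \textbf{510}
(1999), 161--178.

\bibitem[BG2]{BG2} W. Bruns and J. Gubeladze, \emph{Unimodular covers of
multiples of polytopes}, Doc. Math. \textbf{7} (2002), 463--480.

\bibitem[CS]{CS} G. Codenotti and F. Santos, \emph{Unimodular covers of
3-dimensional parallelepipeds and Cayley sums}, Comb. Theory \textbf{3}
(2023), no.~3, Paper No.~2.

\bibitem[HSS]{HSS} M. Hering, H. Schenck and G. G. Smith, \emph{Syzygies,
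multigraded regularity and toric varieties}, Compos. Math. \textbf{142}
(2006), 1499--1506.

\bibitem[N]{N} B. Nill, \emph{Lattice polytopes having $h^*$-polynomials
with given degree and linear coefficient}, European J. Combin. \textbf{29}
(2008), 1596--1602.

\bibitem[OW]{OW} T. Oertel and N. Wengiel, \emph{Linear bounds for
unimodular covers}, preprint (2026), arXiv:2612.29222.

\bibitem[Se]{Se} A. Seb\H{o}, \emph{Hilbert bases, Carath\'eodory's theorem
and combinatorial optimization}, in: Integer Programming and Combinatorial
Optimization, University of Waterloo Press, 1990, 431--455.

\bibitem[St]{St} R. P. Stanley, \emph{A monotonicity property of
$h$-vectors and $h^*$-vectors}, European J. Combin. \textbf{14} (1993),
251--258.

\bibitem[vT]{vT} M. von Thaden, \emph{Unimodular covers and triangulations
of lattice polytopes}, PhD thesis, Universit\"at Osnabr\"uck, 2007.

\end{thebibliography}

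\end{document}
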